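\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\qedsymbol}{Q.E.D.}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\G{\mathcal{G}}
\def\Gex{\mathcal{G}_{ex}}
\def\A{\mathcal{A}}
\def\At{\tilde{\mathcal{A}}}
\def\Aq{\bar{\mathcal{A}}}
\def\Sm{\mathcal{S}_-}
\def\Sp{\mathcal{S}_+}
\def\X{\mathcal{X}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\graph}{graph}

\title{Invariance of weak KAM solutions under the symplectic symmetries
of the critical energy level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a Tonelli Hamiltonian on the cotangent bundle of a closed manifold,
consider the group of all sufficiently smooth symplectic diffeomorphisms
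preserving its critical energy level, with the compact-open topology.
We prove that the identity component of this group fixes every weak KAM
solution. This extends Maderna's theorem on the diffeomorphisms of the base
that preserve the Hamiltonian. The group need not be locally compact, and
the proof rests on a Sard theorem for arbitrary groups of diffeomorphisms.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed connected manifold of dimension $n$,
$\pi:T^*M\to M$ is the projection and $\lambda$ is the Liouville form.
The Hamiltonian $H:T^*M\to\R$ is of class C$^2$, superlinear and with positive
definite Hessian on each fiber. We write $X_H$ for its vector field and
$\phi_t$ for its flow. By Fathi's weak KAM theorem \cite{F}, the equation
$$H(x,d_xu)=c$$
has global weak solutions for exactly one constant $c$, the critical value.
They form two families, $\Sm$ (the viscosity solutions) and $\Sp$.

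Maderna \cite{Mad} considered, for $H$ of class C$^\infty$, the group
$\Gamma_H$ of diffeomorphisms of $M$ whose cotangent lift preserves $H$.
He proved that it is a compact Lie group and that its identity component
$\Gamma_H^0$ fixes each weak KAM solution.

The equation, however, depends only on the level set $\Sigma=H^{-1}(c)$, and
its natural changes of variables are all the canonical transformations.
For an integer $k\geq1$ we therefore set
$$\G=\{g \text{ symplectic C}^k\text{ diffeomorphism of }T^*M\ :\
g(\Sigma)=\Sigma\}.$$
We give $\G$ the topology of uniform convergence on compact sets, and call
$\G^0$ the connected component of the identity. The subgroup $\Gex$ consists
of the exact elements, those with $g^*\lambda-\lambda=dS$ for some
function $S$.

Since $g$ need not respect the fibers, it has to be applied to the
multivalued solution obtained by continuing $u$ along the characteristics.
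For $u\in\Sm$ and $z\in\Sigma$ put
\begin{equation}\label{U}
U(z)=\lim_{T\to+\infty}\Big(u(\pi\phi_{-T}z)+
\int_{-T}^0\lambda(X_H)(\phi_tz)\,dt\Big)\in\R\cup\{+\infty\}.
\end{equation}
Then $u(x)$ is the minimum of $U$ on $\Sigma\cap T^*_xM$. For $u\in\Sp$ we let
$T\to-\infty$ instead; now $U$ may take the value $-\infty$, and $u$ is its
fiberwise maximum. We say that $u$ is {\sl invariant} under $g$ if there is
a function $S$ such that
$$g^*\lambda-\lambda=dS\qquad\text{and}\qquad
U\circ g=U+S\ \text{ on }\Sigma .$$
If $g$ is the lift of a diffeomorphism $f$ of $M$, then $S$ is a constant and
$u\circ f=u+S$. Comparing maxima gives $u\circ f=u$, the usual invariance.

Our main result is the following.

\begin{theorem}\label{main}
There is an integer $k$, depending only on the dimension of $M$, such that
every weak KAM solution of $H$ is invariant under every $g\in\G^0$.
The function $S$ can be taken to be the same for all solutions.
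\end{theorem}

In particular the theorem holds for the group of C$^\infty$ symmetries
of $\Sigma$. It contains Maderna's theorem: by \cite[\S4]{Mad} the elements of
$\Gamma_H$ are smooth and uniform convergence in $\Gamma_H$ implies C$^1$
convergence, so $\Gamma^0_H$ lifts into $\G^0$.

The closest earlier result is due to Bernard \cite{B1}. It implies that an
exact symplectic diffeomorphism preserving $H$ preserves the Aubry set and
induces an isometry of the quotient Aubry set $\Aq$. Geometric descriptions of
the Aubry set by graph selectors were given in \cite{PPS,BS,AOS}, and we use
their method in section \ref{group}. Sorrentino \cite{So} studied the action
of first integrals on the Aubry set. Zavidovique \cite{Za} showed that
commuting Tonelli Hamiltonians have the same weak KAM solutions; see also
\cite{CL,DZ}.

Theorem \ref{main} comes down to showing that $\G^0$ acts trivially on $\Aq$.
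Along a {\sl smooth} isotopy of symmetries this is easy, by inequality
(\ref{quad}) below. It is also clear when $\Aq$ is totally disconnected, which
holds in low dimensions for smooth enough $H$ \cite{FFR}. But $\Aq$ can be an
interval \cite{Mat}, and $\G$ has no Lie structure from which to obtain
isotopies. The main work is thus to prove the next statement, in which no
topology on the group appears.

\begin{theorem}\label{orbits}
For $k$ large enough in terms of $\dim M$, the group $\Gex$ acts on $\Aq$ by
isometries, and all its orbits are totally disconnected.
\end{theorem}

The group $\Gamma_H$ acts on the solutions through a finite group. This
does not persist for $\G$. In section \ref{example} we exhibit a solution whose
orbit contains a Cantor set, and which is moved by symmetries arbitrarily
C$^\infty$-close to the identity.

Finally, we obtain a consequence for Lagrangian sections. It applies to
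every C$^1$ Lagrangian section invariant under the flow, since such a section
lies in an energy level.

\begin{corollary}\label{cor}
Suppose that the graph of a continuous closed $1$-form lies in a level
$H^{-1}(e)$. Then it is invariant under the identity component of the group of
symplectic C$^k$ diffeomorphisms preserving $H^{-1}(e)$, with $k$ as in
Theorem \ref{main}.
\end{corollary}

\section{Weak KAM solutions and the Aubry set.}

We collect here the standard facts that we need; see \cite{F} for proofs.
Let $L$ be the Lagrangian of $H$. A {\sl subsolution} is a Lipschitz function
with $H(x,d_xu)\leq c$ almost everywhere. Equivalently,
$$u(\gamma(b))-u(\gamma(a))\leq\int_a^b\big(L(\gamma,\dot\gamma)+c\big)\,dt$$
for every curve $\gamma$. When equality holds, $\gamma$ is {\sl calibrated}.
It is then the projection of an orbit $z(t)$ in $\Sigma$, and
$z(t)=d_{\gamma(t)}u$ whenever this differential exists. A subsolution belongs
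to $\Sm$ if every point is the end of a calibrated curve defined on
$(-\infty,0]$, and to $\Sp$ if every point is the origin of one defined on
$[0,+\infty)$. Solutions of class C$^1$ exist only at the critical value, and
belong to both families.

Along an orbit in $\Sigma$ we have $L+c=\lambda(X_H)$. Hence the expression in
(\ref{U}) is nondecreasing in $T$. For $u\in\Sm$ we get $U(z)\geq u(\pi z)$,
with equality exactly when the backward orbit of $z$ is calibrated. This
justifies the description of $u$ as a minimum. The case of $\Sp$ is symmetric.

Let $h_t(x,y)$ be the least action of $L+c$ among curves going from $x$ to $y$
in time $t$. The Peierls barrier $h=\liminf_{t\to\infty}h_t$ is Lipschitz and
satisfies the triangle inequality. One has $h(x,\cdot)\in\Sm$,
$-h(\cdot,x)\in\Sp$, and $u(y)-u(x)\leq h(x,y)$ for every subsolution $u$.
The projected Aubry set is $\A=\{x:h(x,x)=0\}$.

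\begin{proposition}[\cite{F,FS,B2}]\label{facts}
\ \begin{itemize}
\item[a)] At each point of $\A$ all subsolutions are differentiable, with the
same differential. These differentials form a compact invariant set
$\At\subset\Sigma$, the Aubry set.
\item[b)] Every invariant probability measure $\mu$ on $\Sigma$ with
$\int\lambda(X_H)\,d\mu=0$ is supported in $\At$.
\item[c)] The C$^1$ subsolutions are uniformly dense among all subsolutions,
and one of them satisfies $\graph(du)\cap\Sigma=\At$.
\end{itemize}
\end{proposition}

Mather's pseudo-metric on $\A$ is $\delta(x,y)=h(x,y)+h(y,x)$, and $\Aq$ is the
associated compact metric space. For $z,w\in\At$ we write $h(z,w)$ and
$\delta(z,w)$ for the values at $(\pi z,\pi w)$.

The functions $h(x,\cdot)$ and $h(\cdot,x)$ are semiconcave with a linear
modulus independent of $x$. If $x\in\A$, both vanish at $x$, and by a) their
differentials at $x$ are opposite. Adding the two semiconcavity inequalities
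gives the well-known estimate
\begin{equation}\label{quad}
\delta(x,y)\leq C\,d(x,y)^2\qquad(x,y\in\A).
\end{equation}

\section{Proof of Theorem \ref{main}.}

We use Theorem \ref{orbits} and the following proposition. Both are
established in the next sections.

\begin{proposition}\label{sym}
Let $k\geq1$ and $g\in\G$.
\begin{itemize}
\item[a)] The map $g$ preserves $\{H\leq c\}$, and sends each orbit in $\Sigma$
onto an orbit, up to an increasing homeomorphism of the time axis.
\item[b)] If $g\in\G^0$, then $g$ is exact.
\item[c)] If $g^*\lambda-\lambda=dS$, then $g(\At)=\At$ and
$$h(gz,gw)=h(z,w)+S(w)-S(z)\qquad(z,w\in\At).$$
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
For $z\in\At$, the classes of the points $gz$, $g\in\G^0$, form a connected
subset of an orbit of $\Gex$ in $\Aq$. By Theorem \ref{orbits},
$\delta(z,gz)=0$ for all $g\in\G^0$ and $z\in\At$.

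Fix $g\in\G^0$ and a primitive $S$ of $g^*\lambda-\lambda$. For $z,w\in\At$,
the relations $\delta(z,gz)=\delta(w,gw)=0$ and the triangle inequality give
$$h(z,gz)+h(gz,gw)=h(z,gw)=h(z,w)+h(w,gw).$$
By Proposition \ref{sym} c), the function $S(z)-h(z,gz)$ is therefore constant
on $\At$. We normalize $S$ so that it vanishes. Any subsolution $u$ satisfies
$-h(gz,z)\leq u(\pi gz)-u(\pi z)\leq h(z,gz)$, and the two bounds are equal.
Thus
\begin{equation}\label{onA}
u(\pi gz)=u(\pi z)+S(z)\qquad(z\in\At).
\end{equation}

Now let $u\in\Sm$, and let $z\in\Sigma$ satisfy $U(z)<+\infty$. The integral in
(\ref{U}) stays bounded, so every limit of time averages along the backward
orbit of $z$ is a measure as in Proposition \ref{facts} b). Hence there are
$T_j\to+\infty$ such that $z_j=\phi_{-T_j}z$ converges to a point of $\At$.

By Proposition \ref{sym} a), $g$ sends the arc of orbit from $z_j$ to $z$ onto
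an arc of orbit ending at $gz$, whose duration tends to infinity. The integral
of $\lambda$ on the second arc exceeds that on the first by $S(z)-S(z_j)$.
Using (\ref{onA}),
$$U(gz)-U(z)-S(z)=\lim_j\big(u(\pi gz_j)-u(\pi z_j)-S(z_j)\big)=0.$$
The same argument for $g^{-1}$, with primitive $-S\circ g^{-1}$, shows that
$U(gz)$ is finite only if $U(z)$ is. So $U\circ g=U+S$ on all of $\Sigma$.
For $u\in\Sp$ one uses forward orbits.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write the form as $\eta+du$, with $\eta$ smooth and closed and $u$ of class
C$^1$. The fiberwise translation by $\eta$ is symplectic, so replacing $H$ by
$H(x,p+\eta_x)$ we may assume $\eta=0$. Then $e=c$ and $u\in\Sm\cap\Sp$.
The two corresponding functions on $\Sigma$ satisfy
$U_-\geq u\circ\pi\geq U_+$. They agree at $z$ exactly when the whole orbit of
$z$ is calibrated, that is, when $z\in\graph(du)$. By Theorem \ref{main},
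$U_\pm\circ g=U_\pm+S$ with the same $S$, so $g$ preserves $\{U_-=U_+\}$.
\end{proof}

\section{The group of symmetries $\G$.}\label{group}

We rely on two published results. The first is the graph selector theorem of
Amorim, Oh and Oliveira dos Santos \cite{AOS}. Suppose that $M$ is orientable,
that $\mathcal{L}\subset T^*M$ is a smooth closed embedded Lagrangian, and that
$\lambda|_{\mathcal L}=dF$. Then there is a Lipschitz function $f$ on $M$ such
that, for almost every $x$,
$$(x,d_xf)\in\mathcal L\qquad\text{and}\qquad f(x)=F(x,d_xf).$$
If $M$ is not orientable, we apply this on the orientation cover and take the
minimum over the two sheets; the result has the same property. The second is
Zehnder's theorem \cite{Ze} that a symplectic C$^1$ diffeomorphism is a limit
of symplectic C$^\infty$ diffeomorphisms in the C$^1$ topology.

\begin{lemma}\label{selector}
Let $g$ be a symplectic C$^1$ diffeomorphism of $T^*M$ with
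$g^*\lambda-\lambda=dS$, and let $u\in C^1(M)$. There is a Lipschitz function
$f$ such that $d_xf$, wherever it exists, lies in the convex hull of
$$\Gamma(x)=\{gz\ :\ z\in\graph(du),\ \pi gz=x,\ u(\pi z)+S(z)=f(x)\}.$$
\end{lemma}

\begin{proof}
Approximate $g$ and $u$, in the C$^1$ topology on compact sets, by smooth
$g_j$ and $u_j$, with $g_j$ symplectic. After composing $g_j$ with the
translation by a small closed form, it is exact, with a primitive $S_j$
converging locally uniformly to $S$.

Let $f_j$ be a selector of $g_j(\graph(du_j))$ for the primitive
$(u_j\circ\pi+S_j)\circ g_j^{-1}$, and define $\Gamma_j$ accordingly. We have
$d_xf_j\in\Gamma_j(x)$ almost everywhere, and $\Gamma_j$ has compact graph. So
the Clarke differential of $f_j$ lies in the convex hull of $\Gamma_j$ at
every point. The $f_j$ are bounded and equi-Lipschitz; let $f$ be the uniform
limit of a subsequence.

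If $d_xf$ exists, there is a C$^1$ function $\theta$ such that $f-\theta$ has a
strict local maximum at $x$. Then $f_j-\theta$ has local maxima at points
$x_j\to x$, and $d_{x_j}\theta$ is a convex combination of $n+1$ points of
$\Gamma_j(x_j)$. We conclude by passing to the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sym}]
a) By convexity, every point of $\{H>c\}$ is the origin of a vertical ray
contained in that set. So $\{H\leq c\}$ is the union of $\Sigma$ and the
relatively compact components of its complement, and $g$ preserves it.

At a regular point of $H$ in $\Sigma$, the tangent cone of $\{H\leq c\}$ is a
closed half-space. At a critical point it is contained in $\{d^2H\leq0\}$, so
it contains no nonzero vertical vector and is not a half-space. Therefore $g$
permutes the rest points in $\Sigma$. At the other points of $\Sigma$, $g^*dH$
is a positive multiple of $dH$, so $dg(X_H)$ is a positive multiple of $X_H$.
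The same holds for $g^{-1}$, and a) follows.

b) The action of $g$ on $H^1(T^*M,\R)$ is locally constant in $g$, hence
trivial on $\G^0$. Let $\eta$ be a smooth closed form on $M$ with $\pi^*\eta$
cohomologous to $g^*\lambda-\lambda$. Then $g^j$ followed by the translation by
$-j\eta$ is exact. Apply Lemma \ref{selector} to this map and to a C$^1$
subsolution. By a) and convexity we obtain a Lipschitz function $f_j$ with
$H(x,j\eta_x+d_xf_j)\leq c$ almost everywhere. The classes $j[\eta]$ thus have
uniformly bounded representatives, and $[\eta]=0$.

c) Let $u$ be a C$^1$ subsolution and $f$ the function of Lemma
\ref{selector}. Since $\Gamma(x)\subset\{H\leq c\}$, $f$ is a subsolution.
If $w\in\At$ lies over $x$, then $w=d_xf$ is in the convex hull of $\Gamma(x)$.
As $H(w)=c$, strict convexity forces $w\in\Gamma(x)$. In other words,
$z=g^{-1}w$ satisfies
$$z\in\graph(du)\cap\Sigma,\qquad f(\pi gz)=u(\pi z)+S(z).$$
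Choosing $u$ with $\graph(du)\cap\Sigma=\At$ gives $g^{-1}(\At)\subset\At$.
Applying this to $g^{-1}$ as well, we get $g(\At)=\At$.

For any C$^1$ subsolution $u$ and $z,w\in\At$ we now have
$$u(\pi w)-u(\pi z)+S(w)-S(z)=f(\pi gw)-f(\pi gz)\leq h(gz,gw).$$
Letting $u$ tend to $h(\pi z,\cdot)$ yields
$h(z,w)+S(w)-S(z)\leq h(gz,gw)$. The reverse inequality is the same statement
for $g^{-1}$.
\end{proof}

Theorem \ref{orbits} will follow from the next result, whose proof occupies
section \ref{sard}.

\begin{proposition}\label{sardprop}
For each $m$ there is an integer $k_m\geq1$ with the following property. Let $G$ be
a group of C$^{k_m}$ diffeomorphisms of a Riemannian manifold of dimension $m$,
and let $O$ be one of its orbits. Suppose that $N:G\to[0,\infty)$ and
$\ell:G\to\R$ satisfy, for some $C$ and all $f,g\in G$ and $z\in O$,
\begin{gather*}
N(fg)\leq N(f)+N(g),\qquad N(g^{-1})=N(g),\\
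N(g)\leq C\,d(z,gz)^2,\qquad |\ell(g)-\ell(f)|\leq N(f^{-1}g).
\end{gather*}
Then $\ell(G)$ has Lebesgue measure zero.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{orbits}]
Take $k\geq k_m$ with $m=2n(n+1)$. By Proposition \ref{sym} c), $\Gex$ acts
isometrically on $\Aq$. The closure $K$ of its image in the isometry group is
compact. Suppose that an orbit contains a connected set $Q$ with two distinct
points $a$ and $b$.

We first pass to a linear action. For $\chi\in C^0(K,\R)$ the function
$$F(x)=\int_K\chi(\tau)\,\delta(a,\tau^{-1}x)\,d\tau$$
is Lipschitz on $\Aq$. By the Peter--Weyl theorem we can choose $\chi$ close to
an approximate identity, so that $F(a)\neq F(b)$, and with translates spanning
a finite-dimensional space. The translates of $F$ then span a
finite-dimensional space too. Let $V$ be its dual, with a $K$-invariant scalar
product. Evaluation defines a Lipschitz equivariant map $\theta:\Aq\to V$ with
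$\theta(a)\neq\theta(b)$.

Let $Y$ be the component of $y_0=\theta(a)$ in the compact submanifold $Ky_0$.
It contains $\theta(Q)$. It lies in a Lipschitz image of $\A$, so
$\dim Y\leq n$. Let $y_1,\dots,y_n$ be the images under the exponential map of
$Y$ of short vectors spanning $T_{y_0}Y$. An isometry of $Y$ fixing
$y_0,\dots,y_n$ is the identity. The orthogonal transformations $\tau$ of the
linear span of $Y$ that preserve $Y$ form a compact Lie group, and
$\tau\mapsto(\tau y_0,\dots,\tau y_n)$ is thus an embedding of this group.
Consequently
$$\|\tau-\id\|\leq C_1\max_i\|\tau y_i-y_i\|.$$

Let $G$ be the subgroup of $\Gex$ preserving $Y$, and let $N(g)$ be the
operator norm of $g-\id$ on the span of $Y$. This function is subadditive,
symmetric and invariant under conjugation. Choose $z_i\in\At$ whose class is
sent to $y_i$ by $\theta$. Let $O$ be the orbit of $(z_0,\dots,z_n)$ under the
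diagonal action of $G$ on $(T^*M)^{n+1}$. For $z=(fz_0,\dots,fz_n)\in O$,
inequality (\ref{quad}) gives
$$N(g)=N(f^{-1}gf)\leq C_1\max_i\|gfy_i-fy_i\|
\leq C_2\max_i\delta(gfz_i,fz_i)\leq C_3\,d(z,gz)^2 .$$

Finally let $\xi$ be the unit vector in the direction of
$\theta(b)-\theta(a)$, and put $\ell(g)=\langle gy_0,\xi\rangle$. By
Proposition \ref{sardprop}, $\ell(G)$ has measure zero. But any $g\in\Gex$ with
$ga\in Q$ sends $y_0$ into $Y$, and so belongs to $G$. Hence $\ell(G)$ contains
the nontrivial interval $\langle\theta(Q),\xi\rangle$, a contradiction.
\end{proof}

\section{A Sard theorem for groups of diffeomorphisms.}\label{sard}

We now prove Proposition \ref{sardprop}. A locally compact orbit would be a
submanifold, by the theorem of Repov\v s, Skopenkov and \v S\v cepin
\cite{RSS}, but we have no such hypothesis.

The plan is as follows. If the proposition fails, the pigeonhole principle
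gives elements of $G$ that are very close to the identity on a small ball,
while $N$ is not too small. We then find a submanifold in which the orbit is
nearly dense, by an approximate version of the construction in Sussmann's
orbit theorem \cite{Su}. There, each of these elements lets us remove one
dimension, until none is left.

\subsection*{Orders of magnitude}

We keep track of scales in the manner of Robinson's asymptotic numbers. Fix a
nonprincipal ultrafilter on the positive integers and a sequence
$\rho=(\rho_\nu)$ in $(0,1)$ tending to $0$. Numbers, points, sets, maps and
pseudo-metrics will be {\sl sequences} indexed by $\nu$. A relation between
them is said to hold if it holds for a set of indices in the ultrafilter.
Dimensions, exponents of $\rho$, radii $R$ and orders of derivatives are
ordinary constants.

The order of a number or vector $x$ is the limit along the ultrafilter
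$$\ord x=\lim\frac{\log|x_\nu|}{\log\rho_\nu}\in[-\infty,+\infty],$$
so that $\ord\rho^a=a$. A point is {\sl bounded} if it lies in some ball
$B_R$. A {\sl map} on $\R^m$ is a sequence $f$ which, for each $R$ and $l$, is
defined and of class C$^l$ on $B_R$. We put
$$\ord f=\inf_{R,l}\ \ord\|f\|_{C^l(B_R)} .$$
An object is {\sl small} if its order is positive, and {\sl negligible} if its
order is $+\infty$. A map $\psi$ is {\sl near the identity} if $\psi-\id$ is
small.

We use the following consequences of the chain rule and Gronwall's lemma
without comment.
\begin{itemize}
\item For maps of order $>-\infty$, $\ord df\geq\ord f$ and
$\ord(fg)\geq\ord f+\ord g$.
\item If $g,g'$ have order $\geq0$ and send bounded points to bounded points,
then $\ord(f\circ g)\geq\ord f$ and
$\ord(f\circ g-f\circ g')\geq\ord f+\ord(g-g')$.
\item A map near the identity permutes the bounded points, preserves
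$\ord(z-w)$, and has an inverse near the identity.
\item If $X$ is a small vector field with flow $\Phi_X^t$, then
$(t,z)\mapsto\Phi^t_X(z)-z$ has order $\geq\ord X$.
\end{itemize}
Estimates are automatically uniform: if a quantity has order $\geq a$ at every
point of a set, so does its supremum, as one sees by choosing a nearly
maximizing point for each $\nu$.

For a set $Z$ and $0<e\leq\infty$, let $Z^e$ be the collection of bounded
points $z$ with $\ord\dist(z,Z)\geq e$. We call $Z$ {\sl $s$-dense} if $Z^s$
contains all bounded points.

\begin{lemma}\label{sample}
If $\ord f>-\infty$ and $Z$ is $s$-dense, with $s>0$, then $\ord f$ is the
infimum of $\ord f(z)$ over the bounded points $z\in Z$.
\end{lemma}

\begin{proof}
On a ball one has
$\|f\|_{C^l}\leq C\|f\|_{C^0}^{1-l/q}\|f\|_{C^q}^{l/q}$ for $l<q$. Letting
$q\to\infty$, we see that $\ord f$ is the infimum of $\ord f(z)$ over all
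bounded points. If $a$ denotes the infimum over those of $Z$, the mean value
inequality gives $\ord f\geq\min(a,\ord f+s)$. Hence $\ord f\geq a$. The other
inequality is obvious.
\end{proof}

The next lemma is the classical interpolation of a map near the identity by a
flow.

\begin{lemma}\label{log}
If $X$ is small, then $\ord(\Phi^1_X-\id-X)\geq2\ord X$. If
$\ord(\psi-\id)\geq a>0$, there is a vector field $X$ of order $\geq a$ such
that $\psi-\Phi_X^1$ is negligible.
\end{lemma}

\begin{proof}
Let $X$ and $E$ have order $\geq a$, and put
$\Delta_t=\Phi^t_{X+E}-\Phi^t_X$. Then
$$\Delta_t=\int_0^t\big(X\circ\Phi^\tau_{X+E}-X\circ\Phi^\tau_X\big)\,d\tau
+\int_0^tE\circ\Phi^\tau_{X+E}\,d\tau .$$
This gives first $\ord\Delta\geq\ord E$, and then
$\ord(\Delta_1-E)\geq a+\ord E$. The case $X=0$ is the first assertion.

For the second, set $X_0=0$ and $X_{i+1}=X_i+\psi-\Phi^1_{X_i}$. By induction,
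$\psi-\Phi^1_{X_i}$ has order $\geq(i+1)a$. For each $\nu$, take the largest
$l\leq\nu$ such that $\|X_{i+1}-X_i\|_{C^l(B_l)}$ is defined and at most
$\rho^{ia}$ for all $i<l$, and let $X$ equal $X_l$ at this index. Then
$l\to\infty$ along the ultrafilter, so $\ord(X-X_i)\geq ia$ for every $i$.
Hence $\ord X\geq a$ and $\psi-\Phi^1_X$ is negligible.
\end{proof}

Let $\X(Z)$ be the collection of small vector fields $X$ with
$\Phi^1_X(Z^\infty)=Z^\infty$.

\begin{lemma}\label{iterate}
Let $X\in\X(Z)$, $0<s<\ord X$ and $W=\rho^{-s}X$. Then
$\Phi^t_W(Z^\infty)=Z^\infty$ for every bounded $t\in\rho^s\Z$.
\end{lemma}

\begin{proof}
We have $\Phi^t_W=\psi^j$ with $\psi=\Phi_X^{\pm1}$ and $j=|t|\rho^{-s}$. Let
$z\in Z^\infty$. The points $\psi^iz$, $i\leq j$, stay in a ball $B_R$. The
Lipschitz constant of $\psi$ on $B_{R+1}$ is at most $1+\rho^s$, and
$\eta=\sup\{\dist(\psi y,Z):y\in Z\cap B_{R+1}\}$ is negligible. The distances
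$r_i=\dist(\psi^iz,Z)$ satisfy $r_{i+1}\leq(1+\rho^s)r_i+\eta$ as long as
$r_i<1$. So $r_j\leq\exp(|t|)(r_0+j\eta)$ is negligible. Changing $t$ to $-t$
gives the other inclusion.
\end{proof}

\subsection*{The case of a dense set}

\begin{lemma}\label{dense}
Let $d\geq0$ and $s>0$. Let $a_i,b_i,e$ be real numbers with $b_0=0$,
$$b_{i-1}+s<a_i\leq b_i\quad(1\leq i\leq d+1),\qquad b_{d+1}+s<e .$$
There do not exist an $s$-dense set $Z\subset\R^d$, a pseudo-metric $D$ and
maps $\psi_1,\dots,\psi_{d+1}$ of $\R^d$ such that
\begin{itemize}
\item[(i)] $\ord D(z,w)\geq\min(2\ord(z-w),e)$ for $z,w\in Z^e$;
\item[(ii)] $\ord(\psi_i-\id)\geq a_i$ and $\psi_i(Z^e)=Z^e$;
\item[(iii)] $\ord D(z,\psi_iz)\leq b_i$ for $z\in Z^e$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$, then $\psi_1z=z$, contrary to (iii). Suppose
that such data exist for some $d\geq1$.

{\sl Straightening $\psi_{d+1}$.} Put $V=\psi_{d+1}-\id$ and
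$a=\ord V\geq a_{d+1}$. By (i) and (iii), $2a\leq b_{d+1}<e-s$. By Lemma
\ref{sample} there is a bounded $z_0\in Z$ with $\ord V(z_0)<a+s/2$.

Move the origin to $z_0$, magnify by $\rho^{-s/2}$, and apply an orthogonal map
so that $V(0)=\sigma\mathbf e$, where $\sigma>0$ and $\mathbf e$ is the last
basis vector. The hypotheses remain true with $s,a_i,e$ replaced by
$s/2$, $a_i-s/2$ and $\bar e=e-s/2$. The number $\epsilon=\ord\sigma$ satisfies
$a-s/2\leq\epsilon<a$, and therefore
\begin{equation}\label{eps}
b_d+s/2<\epsilon,\qquad 2\epsilon<\bar e .
\end{equation}
In the new coordinates $\ord(V-V(0))\geq a$, so $V/\sigma-\mathbf e$ is small.
The flow box $(y,t)\mapsto\Phi^t_{V/\sigma}(y,0)$ is then near the identity.
We take it as a further change of coordinates; this keeps the hypotheses and
turns the vector field $V$ into $\sigma\mathbf e$. By Lemma \ref{log},
$$\ord\big(\psi_{d+1}^{\pm1}(z)-z\mp\sigma\mathbf e\big)\geq2\epsilon
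\qquad\text{for bounded }z.$$

{\sl Vertical lines.} By (ii) and (\ref{eps}),
$\ord\dist(z\pm\sigma\mathbf e,Z)\geq2\epsilon$ for every bounded $z\in Z$.
Adding up $O(1/\sigma)$ such errors, we find that $Z^\epsilon$ is invariant
under all translations $t\mathbf e$ with $t$ bounded. It is also invariant
under each $\psi_i^{\pm1}$, by (ii).

For each $z$ choose $\bar z\in Z$ with $|z-\bar z|\leq\dist(z,Z)+\sigma$, and
define the pseudo-metric $D'(z,w)=D(\bar z,\bar w)$. By (i),
$$\ord D'(z,w)\geq\min(2\ord(z-w),2\epsilon)\qquad(z,w\in Z^\epsilon).$$
Cut a vertical segment into $O(1/\sigma)$ pieces of length at most $\sigma$.
The triangle inequality gives
\begin{equation}\label{vert}
\ord D'(z,z+t\mathbf e)\geq\epsilon\qquad(z\in Z^\epsilon,\ t\text{ bounded}).
\end{equation}
Moreover, for $z\in Z^\epsilon$ and $i\leq d$, (i) shows that
$D(\psi_i\bar z,\overline{\psi_iz})$ has order at least $2\epsilon>b_i$.
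Applying (iii) at $\bar z$, we get
\begin{equation}\label{still}
\ord D'(z,\psi_iz)\leq b_i .
\end{equation}

{\sl The quotient.} Let $p$ be the projection onto
$\R^{d-1}=\R^{d-1}\times\{0\}$. Put $Z'=p(Z\cap\{|z_d|\leq1\})$ and
$\psi_i'=p\circ\psi_i|_{\R^{d-1}}$ for $i\leq d$. The set $Z'$ is $s/2$-dense,
and a bounded point $z$ lies in $Z^\epsilon$ if and only if
$p(z)\in(Z')^\epsilon$. We have $\ord(\psi_i'-\id)\geq a_i-s/2$. So $\psi'_i$
permutes the bounded points, and it follows that
$\psi_i'((Z')^\epsilon)=(Z')^\epsilon$. By (\ref{vert}) and (\ref{still}),
$\ord D'(y,\psi'_iy)\leq b_i$ for $y\in(Z')^\epsilon$.

In view of (\ref{eps}), the data $Z',D',\psi'_1,\dots,\psi'_d$ satisfy the
hypotheses in dimension $d-1$, with constants $s/2$, $a_i-s/2$, $b_i$ and
$\epsilon$. This is impossible by induction.
\end{proof}

\subsection*{Proof of Proposition \ref{sardprop}}

Suppose that the proposition fails in dimension $m$. For each $\nu$ choose a
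counterexample of class C$^{\nu+1}$. In each of them $N$ vanishes on the
stabilizers of the points of $O$. Hence $D(z,gz)=N(g)$ defines a pseudo-metric
on $O$, with $D\leq Cd^2$.

\medskip\noindent{\sl Step 1. Elements near the identity.}
Fix $\nu$ for the moment, and take a chart centered at a point of $O$ in which
$d$ is comparable to the Euclidean distance. The group $G$ is a countable union
of sets $G'$ of the following kind. There are a closed ball $B$ about $0$ and a
closed ball $B'$ in a second chart such that each $g\in G'$ maps $B$ into $B'$,
$g^{-1}$ maps $B'$ into the first chart, and the C$^{\nu+1}$ norms of these
maps are bounded independently of $g$. For one such $G'$, the set $\ell(G')$
has positive outer measure.

Let $1\leq q\leq\nu$ and $0<\rho<1$, and let $J_q$ be the dimension of the space
of $q$-jets at $0$ of maps $\R^m\to\R^m$. The jets of the elements of $G'$ are
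covered by $O(\rho^{-qJ_q})$ cubes of side $\rho^q$. By subadditivity of outer
measure, one cube contains the jets of two elements $f,g$ for which
$|\ell(g)-\ell(f)|$ is at least a constant times $\rho^{qJ_q}$. The $q$-jet of
$f^{-1}\circ g$ is a Lipschitz function of that of $g$. So $\psi=f^{-1}g$
satisfies
$$\|\psi\|_{C^\nu(B)}\leq C_\nu,\qquad
|d^l(\psi-\id)(0)|\leq C_\nu\rho^q\ \ (0\leq l\leq q),\qquad
N(\psi)\geq\rho^{qJ_q}/C_\nu ,$$
with $C_\nu\geq1$ independent of $\rho$ and $q$.

We now choose $\rho=\rho_\nu\leq1/\nu$ and magnify the chart by $1/\rho$. Let
$Z\subset\R^m$ be the image of the part of $O$ lying in the chart. We take
$\rho_\nu$ so small that $C_\nu\leq\rho_\nu^{-1/\nu}$, that the image of $B$
contains $B_\nu$, and that
\begin{equation}\label{H1}
D(z,w)\leq|z-w|^2\qquad(z,w\in Z).
\end{equation}
For fixed $q$, Taylor's formula gives $\ord(\psi-\id)\geq q-1$ in the magnified
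coordinates. We have thus obtained the following property.
\begin{itemize}
\item[$(*)$] For every $a>0$ there are a map $\psi$ and a real number $b$ such
that $\ord(\psi-\id)\geq a$, $\psi$ permutes the bounded points of $Z$, and
$\ord D(z,\psi z)\leq b$ at all these points.
\end{itemize}

\noindent{\sl Step 2. Adapted coordinates.}
Let $d$ be the largest integer for which there are $z_0\in Z^\infty$ and
$Y_1,\dots,Y_d\in\X(Z)$ with $Y_1(z_0)\wedge\dots\wedge Y_d(z_0)$ not
negligible. By $(*)$, (\ref{H1}) and Lemma \ref{log}, $d\geq1$. Fix such
$z_0$ and $Y_i$, and a number $s$ with $0<s<\min_i\ord Y_i$. For $t\in\R^d$ put
$$W_i=\rho^{-s}Y_i,\qquad F_t=\Phi_{W_d}^{t_d}\circ\dots\circ\Phi_{W_1}^{t_1},
\qquad
A_i^t=\big(\Phi_{W_d}^{t_d}\circ\dots\circ\Phi_{W_{i+1}}^{t_{i+1}}\big)_*W_i ,$$
so that $\partial_{t_i}F_t=A_i^t\circ F_t$.

If $t$ is a bounded point of the lattice $\rho^s\Z^d$, Lemma \ref{iterate}
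shows that $F_t$ preserves $Z^\infty$ and that $\rho^sA^t_i\in\X(Z)$. By
maximality of $d$, for $X\in\X(Z)$ and $z\in Z^\infty$,
\begin{equation}\label{wedge}
X(z)\wedge A_1^t(z)\wedge\dots\wedge A_d^t(z)\quad\text{is negligible.}
\end{equation}
For fixed $X$ and $z$ this expression is a map of $t$ of order $\geq0$, and the
lattice is $s$-dense. By Lemma \ref{sample}, (\ref{wedge}) holds for all
bounded $t$.

Identify $\R^{m-d}$ with the orthogonal complement of the $Y_i(z_0)$. Let
$J(t,w)$ be the Jacobian determinant of $\Lambda(t,w)=F_t(z_0+w)$. We have
$\ord J\geq0$, and $J(0,0)$ is not negligible. So $\beta=\ord J(\cdot,0)$ is
finite. By Lemma \ref{sample} there is a bounded $t_0\in\rho^s\Z^d$ with
$\ord J(t_0,0)<\beta+s/2$. Put
$$\Theta(t,w)=\Lambda(t_0+\rho^{s/2}t,\ \rho^{\beta+s}w).$$
This map has order $\geq0$ and sends bounded points to bounded points. The map
$J(t_0+\rho^{s/2}t,\rho^{\beta+s}w)-J(t_0,0)$ has order $\geq\beta+s/2$. Hence
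$\det d\Theta$ is the product of a number that is not negligible and of $1$
plus a small function. By Cramer's rule,
$\ord\,(d\Theta)^{-1}\geq-\kappa$ for some finite $\kappa>0$.

Let $\tilde Z=\Theta^{-1}(Z)$; we do not need $\Theta$ to be injective. If $y$
is bounded, the quantitative inverse function theorem shows that every point at
negligible distance from $\Theta(y)$ is the image of a point at negligible
distance from $y$. Thus
$$y\in\tilde Z^\infty\iff\Theta(y)\in Z^\infty .$$
In particular $\tilde Z^\infty$ contains the bounded points of
$\rho^{s/2}\Z^d\times\{0\}$.

Let $X\in\X(Z)$ have order $>\kappa$. Its pull-back
$\tilde X=(d\Theta)^{-1}(X\circ\Theta)$ has order $\geq\ord X-\kappa$, and
$\Theta\circ\Phi^1_{\tilde X}=\Phi^1_X\circ\Theta$. So
$\tilde X\in\X(\tilde Z)$. Pulling back (\ref{wedge}) by $\Theta$, we see that
the $w$-component of $\tilde X$ is negligible at each point of
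$\tilde Z^\infty$.

Now let $y\in\tilde Z^\infty$ and $0<s'<\ord\tilde X$, and evaluate this
component along the trajectory of $\rho^{-s'}\tilde X$ through $y$. It is
negligible at the bounded times in $\rho^{s'}\Z$ by Lemma \ref{iterate}, hence
at all bounded times by Lemma \ref{sample}. Integrating,
\begin{equation}\label{wfixed}
\text{the $w$-component of }\Phi^{\pm1}_{\tilde X}(y)-y
\text{ is negligible for }y\in\tilde Z^\infty .
\end{equation}

\noindent{\sl Step 3. Restriction to $\{w=0\}$.}
Set $b_0=0$. For $i=1,\dots,d+1$ in turn, put $a_i=b_{i-1}+s$, and take
$\psi_i$ and $b_i\geq a_i$ given by $(*)$ for $a=a_i+\kappa$. Put
$e=b_{d+1}+s$. Lemma \ref{log} gives $X_i\in\X(Z)$ of order $\geq a_i+\kappa$
with $\psi_i-\Phi^1_{X_i}$ negligible. Let
$\tilde\psi_i=\Phi^1_{\tilde X_i}$, and let $\psi_i'(t)$ be the $t$-component
of $\tilde\psi_i(t,0)$. Then $\ord(\psi'_i-\id)\geq a_i$.

We need a subset of $\R^d$ that these maps nearly preserve. Put
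$E=e+d(e+1)+1$, and consider the increasing family
$$Z_l=\{t\ :\ |t|\leq1/\rho\ \text{ and }\ (t,w)\in\tilde Z
\text{ for some }|w|\leq l\rho^E\},\qquad l=1,2,\dots$$
Together these sets meet only $O(\rho^{-d(e+1)})$ cubes of a grid of side
$\rho^e$. So there is $l\leq\rho^{e-E}$, depending on $\nu$, such that
$Z_{l+1}$ meets the same cubes as $Z_l$. Put $Z'=Z_l$. This set is $s/2$-dense,
because $\tilde Z^\infty$ contains the lattice points found above.

Let $t\in Z'$ be bounded, and take $(t,w)\in\tilde Z$ with
$|w|\leq l\rho^E\leq\rho^e$. The points
$(t^\pm,w^\pm)=\tilde\psi_i^{\pm1}(t,w)$ lie in $\tilde Z^\infty$, and
$w^\pm-w$ is negligible by (\ref{wfixed}). So $t^\pm$ is at negligible distance
from $Z_{l+1}$, and $t^\pm\in(Z')^e$. Since $w$ and $w^-$ have order $\geq e$,
so do $\psi_i'(t)-t^+$ and $\psi'_i(t^-)-t$. As $\psi'_i$ is near the identity,
it follows that $\psi'_i((Z')^e)=(Z')^e$. This is condition (ii) of Lemma
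\ref{dense}.

For each $t$ choose $\hat t\in\tilde Z$ with
$|\hat t-(t,0)|\leq\dist((t,0),\tilde Z)+\rho^e$, and define
$$D'(t,r)=D(\Theta\hat t,\Theta\hat r).$$
For $t\in(Z')^e$ the difference $\hat t-(t,0)$ has order $\geq e$, so
(\ref{H1}) gives condition (i).

Finally let $t\in(Z')^e$ and $r=\psi'_i(t)$. By (\ref{wfixed}),
$\ord(\tilde\psi_i\hat t-\hat r)\geq e$, and therefore
$\ord(\psi_i\Theta\hat t-\Theta\hat r)\geq e$. Both points lie in $Z$, so by
(\ref{H1}) their $D$-distance has order $\geq2e>b_i$. On the other hand
$\ord D(\Theta\hat t,\psi_i\Theta\hat t)\leq b_i$ by $(*)$. Hence
$\ord D'(t,r)\leq b_i$, which is condition (iii).

The data $Z',D',\psi'_1,\dots,\psi'_{d+1}$ contradict Lemma \ref{dense}, applied
with $s/2$ in place of $s$. \hfill Q.E.D.

\section{A solution with an uncountable orbit.}\label{example}

We show that $\G^0$ cannot be replaced in Theorem \ref{main} by a neighborhood
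of the identity, nor by a subgroup of countable index.

On a flat two-dimensional torus $M$ take open discs $D_j$, $j\geq1$, such that
the concentric closed discs $2D_j$ of twice the radius are disjoint. Let $f_j$
be the rotation of $D_j$ by the angle $2\pi/N_j$, extended to $M$ by letting the
angle decrease radially to zero inside $2D_j$. We take $N_j\geq2$ so large that
$\|f_j-\id\|_{C^j}\leq4^{-j}$. For each set $I$ of positive integers, the
product $f_I$ of the $f_j$, $j\in I$, is then a C$^\infty$ diffeomorphism.

Let $P_j\subset D_j$ be an orbit of $f_j$ with $N_j$ points. Choose a smooth
function $W_j\geq0$, invariant under $f_j$ and positive exactly on
$D_j\setminus P_j$. After scaling the $W_j$, their sum $W$ is smooth. The
Hamiltonian
$$H(x,p)=\tfrac12\|p\|^2-W(x)$$
has critical value $0$, and $\A=\{W=0\}$. On the union of the $D_j$, the map
$f_I$ is a local isometry preserving $W$. Over the complement of that union,
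$\Sigma$ is the zero section. So the lift of $f_I$ belongs to $\Gex$.

Let $Q\subset\A$ be the closed set formed by the complement of the $D_j$
together with one point of each $P_j$. The solution
$u=\min_{x\in Q}h(x,\cdot)\in\Sm$ is the distance to $Q$ for the length element
$\sqrt{2W}\,\|dx\|$, and it vanishes exactly on $Q$. The solutions $u\circ f_I$
all have minimum $0$, and their zero sets determine $I$. They therefore form a
Cantor set of solutions, pairwise distinct modulo constants. Moreover
$f_j\to\id$ in the C$^\infty$ topology, and no $f_j$ fixes $u$.

\section{Final remarks.}

The topology of $\G$ served only to obtain exactness and the continuity of
$g\mapsto gz$. Hence the conclusion of Theorem \ref{main} holds for every
subgroup of $\Gex$ that is connected for the topology of pointwise convergence.

Regularity beyond C$^1$ was needed only for Proposition \ref{sardprop}. So
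$k=1$ suffices whenever $\Aq$ is totally disconnected. By (\ref{quad}), it also
suffices for symmetries joined to the identity by a C$^1$ isotopy in $\G$.
In general our argument by contradiction gives no explicit value of $k$, and we
do not know whether Theorem \ref{main} always holds with $k=1$.

\end{document}
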